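\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[weighted Hilbert inequality]{Two-sided bounds for the optimal constant in the weighted Hilbert inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the optimal constant in the Montgomery-Vaughan weighted Hilbert inequality lies between $3.157$ and $3.178$. The bounds previously known were $\pi+1.68\times10^{-8}$ and $4.1325$, approximately. In particular the inequality holds with the constant $3.2$ claimed by Selberg. The upper bound comes from a partition of unity and the lower bound from a self-similar construction.
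\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Let $N\geq 2$, let $\lambda_1,\dots,\lambda_N$ be distinct real numbers, and put $\delta_m=\min_{n\neq m}|\lambda_m-\lambda_n|$. Montgomery and Vaughan \cite{MoVa74} showed that
\begin{equation}
\label{eq:Hilbert}
\Big|\sum_{\substack{1\leq m,n\leq N\\ m\neq n}}\frac{w_m\overline{w_n}}{\lambda_m-\lambda_n}\Big|\leq C\sum_{1\leq m\leq N}\frac{|w_m|^2}{\delta_m}
\end{equation}
for all complex $w_1,\dots,w_N$, with $C=3\pi/2$. We write $C_*$ for the least constant which is admissible for all $N$, $\lambda$ and $w$. For equally spaced points the sharp constant is $\pi$, by a theorem of Schur \cite{Sch}, so $C_*\geq\pi$.

The best upper bound in the literature is that of Preissmann \cite{Pr}, namely $C_*\leq\pi(1+\frac23\sqrt{6/5})^{1/2}\approx4.1325$. Selberg reported that he could take $C=3.2$, but his proof was never made public (see \cite[p.~557]{Mo78}). Yangjit \cite{Ya} showed that the reduction used by Montgomery, Vaughan and Preissmann cannot give any constant below $3.19497$. Carneiro and Littmann \cite{CaLi} found a Fourier analytic proof with $C=2\pi$.

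In the other direction, it was long expected that $C_*=\pi$. Rodgers \cite{Ro} recently disproved this by placing one isolated point beside a very fine arithmetic progression. His argument gives a lower bound of about $\pi+1.68\times10^{-8}$, and his numerical experiments suggested that $C_*$ might be near $3.143$. In this note we improve both the upper and the lower bound.

\begin{theorem}
\label{thm:main}
The optimal constant in \eqref{eq:Hilbert} satisfies
\[
3.157<C_*<3.178.
\]
\end{theorem}

Thus Selberg's claim is true, $C_*$ lies below Yangjit's barrier, and $C_*$ is larger than the experiments indicated. We do not determine $C_*$ exactly. A candidate for its value is described in Remark \ref{rem:sharp}.

Both proofs concern the Hermitian matrix $L(p)$ defined for $p\in\mathbb R^N$ by
\[
L(p)_{mm}=p_m,\qquad L(p)_{mn}=\frac{i}{\lambda_m-\lambda_n}\quad(m\neq n).
\]
Replacing $w$ by $\overline w$ changes the sign of the double sum in \eqref{eq:Hilbert}. Hence \eqref{eq:Hilbert} holds for all $w$ exactly when $L(p)$ is positive semidefinite for $p_m=C/\delta_m$. We compare $L(p)$ with Pick matrices of bounded analytic functions at boundary points, a classical tool in interpolation theory \cite{Sa,Bo}. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Throughout, for $\im z>0$ and real $x$, we write
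\[
P_z(x)=\im\frac1{x-z}=\frac{\im z}{|x-z|^2}.
\]

\subsection*{Calculations}
The numerical work consists of a few explicit integrals and the value of a quadratic form at one vector. It was done without a computer program, and the data needed to repeat it are given in the text.

\section{A proof that \texorpdfstring{$C_*<3.178$}{C* < 3.178}}
\label{sec:upper}

Any partition of unity on the line gives rise to a Hilbert inequality.

\begin{lemma}
\label{lem:partition}
Let $q_1,\dots,q_N$ be nonnegative measurable functions on $\mathbb R$ with $\sum_m q_m\leq1$ almost everywhere. If the numbers
\[
p_m=\frac1{2\pi}\int_{-\infty}^\infty\frac{-\log q_m(x)}{(x-\lambda_m)^2}\,dx
\]
are finite, then $L(p)$ is positive semidefinite.
\end{lemma}

\begin{proof}
For $\im z>0$ define the analytic function
\[
\Theta_m(z)=\exp\Big(\frac{z-\lambda_m}{2\pi i}\int_{-\infty}^\infty\frac{\log q_m(x)}{(x-z)(x-\lambda_m)}\,dx\Big).
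\]
The integral converges absolutely because $p_m<\infty$. We have $\log|\Theta_m(z)|^2=\frac1\pi\int P_z\log q_m$, so Jensen's inequality gives $|\Theta_m(z)|^2\leq\frac1\pi\int P_z\,q_m$. Therefore $\sum_m|\Theta_m(z)|^2\leq1$.

Put $z_m=\lambda_m+iy$. By dominated convergence, $\Theta_m(z_m)=1-p_my+o(y)$ as $y\to0^+$. It follows also that $\Theta_k(z_m)\to0$ for $k\neq m$.

By Cauchy-Schwarz, $(f_1,\dots,f_N)\mapsto\sum_k\Theta_kf_k$ is a contraction from $(H^2)^N$ to $H^2$, where $H^2$ is the Hardy space of the upper half-plane. Applying its adjoint to linear combinations of reproducing kernels shows that the Pick matrix
\[
\bigg[\,i\,\frac{1-\sum_k\Theta_k(z_m)\overline{\Theta_k(z_n)}}{z_m-\overline{z_n}}\,\bigg]_{m,n}
\]
is positive semidefinite. Its off-diagonal entries tend to $i/(\lambda_m-\lambda_n)$ as $y\to0^+$. Its $m$th diagonal entry is at most $(1-|\Theta_m(z_m)|^2)/(2y)$, which tends to $p_m$.
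\end{proof}

Our partition of unity is built from a single positive function. Set $A=0.48$, $B=0.74$, and
\[
\ell(u)=\begin{cases}
\log\frac65-2\log(2u)+\frac5{12}(2u)^2-\frac1{35}(2u)^4, & 0<u\leq\frac12,\\[2pt]
\frac74-\frac75u, & \frac12<u\leq1,\\[2pt]
(A+B\log u)/u^2, & u>1.
\end{cases}
\]
This choice is motivated in Remark \ref{rem:ansatz}. Let $\Xi(y)=-\log(1-e^{-y})$ and $\omega=5.47$. For $d\geq1$ define
\[
K=\int_0^\infty\frac{\Xi(\ell(u))}{u^2}\,du,\qquad
\varphi(d)=\int_{-d/2}^\infty\frac{\ell(|u|)}{(d+u)^2}\,du,\qquad
g(d)=d\varphi(d)-\frac{\omega}{d+1}.
\]
We need the following calculus estimates, which are verified after the main argument.

\begin{lemma}
\label{lem:calculus}
We have
\begin{enumerate}
\item[(i)] $K<4.3783$;
\item[(ii)] $g(d)\leq0$ for $d\geq2$;
\item[(iii)] $g(d)<0.1346$ for $1\leq d\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
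Put $\ell_n(x)=\ell(|x-\lambda_n|/\delta_n)$ and
\begin{equation}
\label{eq:q}
q_m(x)=\big(1-e^{-\ell_m(x)}\big)\prod_{n:\ |x-\lambda_n|<|x-\lambda_m|}e^{-\ell_n(x)}.
\end{equation}
For all but finitely many $x$, the distances $|x-\lambda_m|$ are distinct and nonzero. Summing in order of increasing distance, we find that $\sum_mq_m(x)$ telescopes to $1-\prod_ne^{-\ell_n(x)}\leq1$. So Lemma \ref{lem:partition} applies, and a change of variable in each term of $-\log q_m$ gives
\begin{equation}
\label{eq:p}
2\pi p_m=\frac{2K}{\delta_m}+\sum_{n\neq m}\frac1{\delta_n}\,\varphi\Big(\frac{|\lambda_n-\lambda_m|}{\delta_n}\Big).
\end{equation}
We bound the sum by telescoping. Spacing sums of this kind were estimated by Preissmann \cite{Pr} and by Shan; see \cite[\S2.2]{Ya}.

Fix $m$ and consider the points on one side of $\lambda_m$. Let $x_1<x_2<\cdots$ be their distances from $\lambda_m$, let $\eta_1,\eta_2,\dots$ be the corresponding values of $\delta$, and put $d_j=x_j/\eta_j\geq1$. The $j$th point contributes
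\begin{equation}
\label{eq:term}
\frac{d_j\varphi(d_j)}{x_j}=\omega\Big(\frac1{x_j}-\frac1{x_j+\eta_j}\Big)+\frac{g(d_j)}{x_j}
\end{equation}
to \eqref{eq:p}. We claim that
\begin{equation}
\label{eq:claim}
\frac{g(d_j)}{x_j}\leq\omega\Big(\frac1{x_{j-1}+\eta_{j-1}}-\frac1{x_j}\Big)\qquad(j\geq2).
\end{equation}
The right side is nonnegative, so by Lemma \ref{lem:calculus}(ii) we may suppose $d=d_j<2$. Since
\[
0<x_{j-1}+\eta_{j-1}\leq2x_{j-1}\leq2(x_j-\eta_j)=2x_j(d-1)/d,
\]
we have $d>1$, and the right side of \eqref{eq:claim} is at least $\frac{\omega}{x_j}\cdot\frac{2-d}{2(d-1)}$. For $u>-d/2$ we have $(2+u)/(d+u)\leq(4-d)/d$. Hence $\varphi(d)\leq(\frac{4-d}{d})^2\varphi(2)$, and $\varphi(2)\leq\omega/6$ by (ii). Therefore
\[
\frac{g(d)}{\omega}\leq\frac{(4-d)^2}{6d}-\frac13=\frac{(2-d)(8-d)}{6d}\leq\frac{2-d}{2(d-1)},
\]
where the last step holds because $3d-(8-d)(d-1)=(2-d)(4-d)>0$. This proves \eqref{eq:claim}.

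Now sum \eqref{eq:term} over $j$, using \eqref{eq:claim} for $j\geq2$ and Lemma \ref{lem:calculus}(ii), (iii) for $j=1$. The result is at most $(\omega+0.1346)/x_1\leq5.6046/\delta_m$. Adding the two sides of $\lambda_m$, we obtain
\[
\delta_mp_m\leq\frac{4.3783+5.6046}{\pi}<3.1777.
\]
By Lemma \ref{lem:partition}, \eqref{eq:Hilbert} holds with $C=3.1777$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
(i) The product formula for $\sinh$ and the inequality $\log(1+x)\geq x-x^2/2$ give $\Xi(y)\leq-\log y+y/2-y^2/24+y^4/2880$. Thus
\begin{equation}
\label{eq:Xi}
\Xi(y)\leq-\log y+\tfrac12y-0.0412\,y^2\qquad(0<y\leq1.05).
\end{equation}
Since $0.0412\cdot\frac{25}{36}>\frac1{35}$, it follows that $\ell(u)\geq\Xi(\frac{10}3u^2)$ on $(0,\frac12]$. As $\Xi$ is a decreasing involution, $\Xi(\ell(u))\leq\frac{10}3u^2$ there. So this interval contributes at most $5/3$ to $K$.

For $u>\frac12$ we apply \eqref{eq:Xi} with $y=\ell(u)$. The interval $(\frac12,1]$ contributes at most
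\begin{multline*}
\log\tfrac7{20}-2\log\tfrac{21}{20}+\tfrac45\log6+\tfrac12\big(\tfrac74-\tfrac75\log2\big)\\
-0.0412\big(\tfrac{1617}{400}-\tfrac{49}{10}\log2\big)<0.64919.
\end{multline*}
With $u=e^s$, the interval $(1,\infty)$ contributes at most
\[
2-\int_0^\infty e^{-s}\log(A+Bs)\,ds+\frac A6+\frac B{18}-0.0412\Big(\frac{A^2}5+\frac{2AB}{25}+\frac{2B^2}{125}\Big).
\]
The integral equals $\log A+e^\sigma E_1(\sigma)$, where $\sigma=A/B$ and
\[
E_1(\sigma)=-\gamma-\log\sigma-\sum_{n\geq1}\frac{(-\sigma)^n}{n\cdot n!}=0.412604\ldots
\]
is the exponential integral. So the integral exceeds $0.05532$, and the last contribution is less than $2.0624$. Adding the three bounds proves (i).

\medskip
(ii) Put $t=1/d$ and $k(v)=(1+v)^{-2}+\mathbf 1_{v<1/2}\,(1-v)^{-2}$. Then
\begin{equation}
\label{eq:k}
d^2\varphi(d)=\int_0^\infty k(tu)\ell(u)\,du,\qquad k(v)=2\sum_{j\geq0}(2j+1)v^{2j}\quad(0\leq v<\tfrac12).
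\end{equation}
We use the moments
\begin{align*}
\mu_j&=\int_0^1\ell(v/2)v^j\,dv=\frac{\log(6/5)}{j+1}+\frac2{(j+1)^2}+\frac5{12(j+3)}-\frac1{35(j+5)},\\
\nu_j&=\int_{1/2}^1\ell(u)u^j\,du=\frac74\cdot\frac{1-2^{-j-1}}{j+1}-\frac75\cdot\frac{1-2^{-j-2}}{j+2}.
\end{align*}
Both decrease with $j$. To six places they are as follows.
\[
\begin{array}{c|cccccc}
j&0&2&4&6&8&10\\ \hline
\mu_j&2.315496&0.362248&0.172814&0.110561&0.080630&0.063250\\
\nu_j&0.350000&0.182292&0.109375&0.073730&0.054201&0.042375
\end{array}
\]
The range $u>1$ contributes $t(AI_0(t)+BI_1(t))$ to the integral in \eqref{eq:k}, where
\[
I_0(t)=\int_t^\infty\frac{k(v)}{v^2}\,dv,\qquad
I_1(t)=\int_t^\infty\frac{k(v)}{v^2}\log\frac vt\,dv=\int_t^\infty I_0(s)\,\frac{ds}s.
\]
For $t\geq\frac12$, partial fractions give
\begin{equation}
\label{eq:Ilarge}
\begin{aligned}
I_0(t)&=t^{-1}+(1+t)^{-1}-2\log(1+t^{-1}),\\
I_1(t)&=t^{-1}+\log(1+t^{-1})+2\Li_2(-t^{-1}),
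\end{aligned}
\end{equation}
where $\Li_2$ is the dilogarithm. For $t\leq\frac12$ we have instead
\begin{align*}
I_0(t)&=\frac2t-\frac{2t}{1-t^2}-2\log\frac{1+t}{1-t},\\
I_1(t)&=\frac2t-2-\frac{\pi^2}2+\log\frac{1+t}{1-t}+2\Li_2(t)-2\Li_2(-t).
\end{align*}
To check these, differentiate, and match with \eqref{eq:Ilarge} at $t=\frac12$ using the identities $\Li_2(\frac12)=\frac{\pi^2}{12}-\frac12\log^22$ and $\Li_2(-2)+\Li_2(-\frac12)=-\frac{\pi^2}6-\frac12\log^22$.

Expanding in powers of $t$, we obtain for $t\leq\frac12$
\[
d^2\varphi(d)=(\mu_0+2\nu_0+2A+2B)-\Big(2+\frac{\pi^2}2\Big)Bt+\sum_{j\geq1}c_jt^{2j},
\]
where
\[
c_j=(2j+1)\Big(4^{-j}\mu_{2j}+2\nu_{2j}-\frac{2A}{2j-1}+\frac{2B}{(2j-1)^2}\Big).
\]
The table gives $c_1<2.9255$, $c_2<0.37$, $c_3<0.115$ and $c_4<0.017$.

For $j\geq5$ we have $c_j<0$. Indeed, the first term of $c_j$ is less than $0.001$. The second is at most $0.7+1.4/(j+1)<0.934$, as one sees by integrating $(\frac74-\frac75u)u^{2j}$ over all of $[0,1]$. The last two terms together are at most $-2A=-0.96$.

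Hence
\[
d^2\varphi(d)\leq5.4555-5.1317\,t+2.9255\,t^2+0.4\,t^4.
\]
Multiply by $1+t$ and use $0.4(t^4+t^5)\leq0.3t^3$. This gives
\begin{align*}
\omega-d(d+1)\varphi(d)&\geq0.0145-0.3238\,t+2.2062\,t^2-3.2255\,t^3\\
&\geq3.2255\,(t-0.092)^2(\tfrac12-t)\geq0,
\end{align*}
since the two cubics differ by more than $0.0008$ on $[0,\frac12]$. This proves (ii).

\medskip
(iii) By \eqref{eq:Ilarge}, $I_0(1)=\frac32-2\log2$ and $I_1(1)=1+\log2-\frac{\pi^2}6$. Splitting the integral \eqref{eq:k} at $\frac12$ and $1$, we get
\begin{align*}
\varphi(1)&=\sum_{j\geq0}(2j+1)4^{-j}\mu_{2j}+\Big(\frac{21}{40}-\frac75\log\frac43\Big)+\big(AI_0(1)+BI_1(1)\big)\\
&<2.65708+0.12225+0.09026<2.8696.
\end{align*}
Here we used $\mu_{2j}\leq\mu_{10}$ for $j\geq5$ and $\sum_{j\geq0}(2j+1)4^{-j}=20/9$. Thus $g(1)<0.1346$. As $g$ is continuous, it remains to show that $g'(d)<0$ for $1<d<2$.

The function $\ell$ jumps from $\ell(\frac12)$ to $1.05$ at $\frac12$, and from $0.35$ to $0.48$ at $1$. Differentiating $d\varphi(d)=\int_0^\infty k(v)\ell(vd)\,dv$, we find
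\begin{equation}
\label{eq:derivative}
-d^2(d\varphi)'=\int_0^\infty k(tu)\big(-u\ell'(u)\big)\,du-\tfrac12\big(1.05-\ell(\tfrac12)\big)k(t/2)-0.13\,k(t).
\end{equation}
After integration by parts, the range $u<\frac12$ and the jump at $\frac12$ together contribute
\[
\sum_{j\geq0}(2j+1)(t/2)^{2j}\big((2j+1)\mu_{2j}-1.05\big).
\]
Since $\ell$ decreases on $(0,\frac12]$, we have $(2j+1)\mu_{2j}\geq\ell(\frac12)>0.57$. Using this for $j\geq4$ and the table for $j\leq3$, we see that the sum is at least
\[
1.2654+(0.0275-0.0582-0.0302-0.0242)\,t^2>1.18.
\]

We bound the other terms of \eqref{eq:derivative} after multiplying them by $(1+t)^2$. The jump at $1$ gives $-0.13$. For $u>1$ we have $(1+t)/(1+tu)\geq2/(1+u)$, so this range gives at least
\[
4\big((2A-B)I_0(1)+2BI_1(1)\big)>0.385.
\]
The range $\frac12<u<1$ gives
\begin{multline*}
\frac75\int_{1/2}^1\frac{(1+t)^2u}{(1+tu)^2}\,du+\frac75(d+1)^2\int_{1/2}^{d/2}\frac{u\,du}{(d-u)^2}\\
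\geq0.525+\frac{14}5\cdot\frac{(d+1)^3(d-1)}{(3d-1)^2}\geq0.525+4.9(1-t).
\end{multline*}
Here we used the midpoint bound for the convex function $u/(d-u)^2$, and then
\[
d(d+1)^3-\tfrac74(3d-1)^2=1-s+\tfrac94s^2+7s^3+s^4>0\qquad(s=d-1).
\]
Collecting terms and using $(1+t)^2\geq4t$, we obtain
\[
-(d+1)^2(d\varphi)'\geq4.72\,t+4.9(1-t)+0.78\geq5.5>\omega.
\]
Hence $g'(d)<0$, and (iii) follows.
\end{proof}

\begin{remark}
\label{rem:ansatz}
When the points are the integers, the natural partition of unity is $q_m(x)=\sin^2(\pi x)/(\pi(x-m))^2$, and it gives $p_m=\pi$. It has the form \eqref{eq:q}, but with a function $\ell$ which behaves like $1/(2u)$ at infinity. Since this is not integrable, a very fine progression elsewhere on the line would make \eqref{eq:p} arbitrarily large. Our $\ell$ is close to that function for small $u$ and has an integrable tail. Its parameters were chosen to make $d(d+1)\varphi(d)$ nearly constant for $d\geq2$.
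\end{remark}

\section{A proof that \texorpdfstring{$C_*>3.157$}{C* > 3.157} and further commentary}
\label{sec:lower}

We show that \eqref{eq:Hilbert}, once it is known for all configurations, implies a stronger inequality for equally spaced points with the same constant.

\begin{proposition}
\label{prop:improved}
For every $N\geq1$ and $w\in\mathbb C^N$,
\begin{equation}
\label{eq:improved}
\Big|\sum_{m\neq n}\frac{w_m\overline{w_n}}{m-n}\Big|+2\,\Big|\sum_mw_m\Big|\Big(\sum_m\frac{|w_m|^2}{m(N+1-m)}\Big)^{1/2}\leq C_*\sum_m|w_m|^2,
\end{equation}
where all indices run from $1$ to $N$.
\end{proposition}

The idea of surrounding coarse points by much finer ones comes from \cite{Ro}. Here the fine part consists of small copies of a nearly extremal configuration, in place of an arithmetic progression. To combine configurations we use the following notion. A list $z_1,\dots,z_J$ of points in the upper half-plane \emph{covers} the numbers $p_m$ at the points $\lambda_m$ if
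\[
\sum_{j}P_{z_j}(\lambda_m)\geq p_m\qquad(1\leq m\leq N).
\]
The \emph{height} of the list is $\sum_j\im z_j$.

\begin{lemma}
\label{lem:cover}
Let $\lambda_1,\dots,\lambda_N$ be distinct real numbers and let $p\in\mathbb R^N$.
\begin{enumerate}
\item[(a)] If $L(p)$ is positive definite, then every list covering $p$ has length $J\geq N$.
\item[(b)] Suppose that $S>0$ and that every list of length $N$ covering $p$ has height at most $S$. Then $\langle L(p)w,w\rangle\geq|\sum_mw_m|^2/S$ for all $w\in\mathbb C^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\theta_m=\sum_jP_{z_j}(\lambda_m)\geq p_m$, let $b(x)=\prod_j(x-z_j)/(x-\overline{z_j})$, and let $U=\diag(b(\lambda_m))$. Then $U$ is unitary and $L(\theta)+U\overline{L(\theta)}U^*$ is positive definite. Since $b'/b=2i\sum_jP_{z_j}$ on $\mathbb R$, the entries of this matrix are the values at $(\lambda_m,\lambda_n)$ of
\[
i\,\frac{1-b(x)/b(y)}{x-y},
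\]
extended by continuity to $x=y$. On multiplying by $\prod_j(x-\overline{z_j})(y-z_j)$, this kernel becomes a polynomial of degree less than $J$ in each variable. So the matrix has rank at most $J$, and $J\geq N$.

(b) Let $s\geq0$ be such that $L_s=L(p)+sI$ is positive definite. Let $\mathbf 1=(1,\dots,1)$, put $a=L_s^{-1}\mathbf 1$, and consider
\[
f(x)=1-i\sum_n\frac{a_n}{x-\lambda_n}.
\]
The $m$th equation of $L_sa=\mathbf 1$ says that near $\lambda_m$,
\begin{equation}
\label{eq:local}
f(x)=-ia_m\Big(\frac1{x-\lambda_m}+i(p_m+s)\Big)+O(|x-\lambda_m|).
\end{equation}
On the real line $|f|^2$ is a rational function, and comparison of principal parts gives
\[
|f(x)|^2=1+\sum_m\frac{|a_m|^2}{(x-\lambda_m)^2}.
\]
(This is a form of the eigenvector identity in \cite{MoVa74} and \cite[Lemma 5]{PrLe}.) So $f$ has no real zero, and by \eqref{eq:local} no $a_m$ vanishes. Thus $f(x)=\prod_{j=1}^N(x-z_j)/\prod_n(x-\lambda_n)$ with every $z_j$ nonreal.

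Take the imaginary part of the logarithmic derivative of $(x-\lambda_m)f(x)$ at $\lambda_m$, and also expand $f$ at infinity. We get
\[
\sum_j\frac{\im z_j}{|\lambda_m-z_j|^2}=p_m+s,\qquad\sum_j\im z_j=\langle L_s^{-1}\mathbf 1,\mathbf 1\rangle.
\]
If some $z_j$ lie in the lower half-plane, replacing them by their conjugates only increases both left sides. We obtain a list of length $N$ covering $p$, so $\langle L_s^{-1}\mathbf 1,\mathbf 1\rangle\leq S$. By Cauchy-Schwarz,
\begin{equation}
\label{eq:CS}
\Big|\sum_mw_m\Big|^2\leq S\langle L_sw,w\rangle\qquad(w\in\mathbb C^N).
\end{equation}

Let $s_0$ be the infimum of the admissible $s\geq0$. By continuity \eqref{eq:CS} holds for $s=s_0$, so it suffices to show that $s_0=0$. Otherwise $L_{s_0}w=0$ for some $w\neq0$, and $\sum_mw_m=0$ by \eqref{eq:CS}. But with $\Lambda=\diag(\lambda_m)$ we then have
\[
0=\langle(\Lambda L_{s_0}-L_{s_0}\Lambda)w,w\rangle=i\Big(\Big|\sum_mw_m\Big|^2-\sum_m|w_m|^2\Big)\neq0,
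\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improved}]
Fix $C>C_*$. A \emph{pattern} on a bounded open interval $I$ consists of $M\geq1$ distinct points of $I$, together with a list of length $M$ which covers the numbers $C/\tilde\delta_m$ at these points. Here $\tilde\delta_m$ is the distance from the $m$th point to the set formed by the other points and the endpoints of $I$. The \emph{density} of the pattern is the height of its list divided by $|I|$. Translations and dilations take patterns to patterns of the same density.

Let $\alpha$ be the supremum of all densities. The point $\frac12$ with the list $\frac12+\frac i{2C}$ is a pattern on $(0,1)$, so $\alpha>0$.

Given a pattern of density $h$ and an interval $I$, we may \emph{tile} $I$ by cutting it into $r$ equal pieces and putting a copy of the pattern on each. Since $P_z\geq0$, the union is a pattern on $I$ of density $h$. For fixed $x\notin\overline I$, its list satisfies
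\begin{equation}
\label{eq:Riemann}
\sum_jP_{z_j}(x)\longrightarrow h\int_I\frac{dt}{(t-x)^2}\qquad(r\to\infty),
\end{equation}
by the convergence of Riemann sums.

We first show that $\alpha$ is finite. Suppose a pattern has density $h>2C$. Tile $(1,2)$ finely with it and adjoin the point $0$. By \eqref{eq:Riemann}, the list of the tiling covers the numbers $C/\delta_m$ at all points of the enlarged configuration, although its length is one less than the number of points. Since $C>C_*$, the corresponding matrix $L$ is positive definite. This contradicts Lemma \ref{lem:cover}(a), so $\alpha\leq2C$.

Now take $\lambda_m=m$ for $1\leq m\leq N$. Fix $\varepsilon>0$ and put
\[
p_m=C+\varepsilon-\alpha\Big(\frac1m+\frac1{N+1-m}\Big).
\]
Suppose a list of length $N$ and height $T$ covers $p$. Choose $R$ so large that the set $E=(-R,0)\cup(N+1,N+1+R)$ satisfies
\[
\alpha\int_E\frac{dt}{(t-m)^2}>\alpha\Big(\frac1m+\frac1{N+1-m}\Big)-\varepsilon\qquad(1\leq m\leq N).
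\]
Tile both intervals of $E$ with a pattern of density $h$. Then adjoin the points $1,\dots,N$ and the given list. Each of the points $1,\dots,N$ has $\tilde\delta\geq1$. So by \eqref{eq:Riemann}, if $h$ is close enough to $\alpha$ and the tiling is fine enough, the result is a pattern on $(-R,N+1+R)$. By the definition of $\alpha$,
\[
T+2Rh\leq\alpha(N+1+2R).
\]
Letting $h\to\alpha$ gives $T\leq\alpha(N+1)$.

We may therefore apply Lemma \ref{lem:cover}(b) with $S=\alpha(N+1)$, to both $w$ and $\overline w$. This yields
\[
(C+\varepsilon)\sum_m|w_m|^2\geq\Big|\sum_{m\neq n}\frac{w_m\overline{w_n}}{m-n}\Big|+S\sum_m\frac{|w_m|^2}{m(N+1-m)}+\frac1S\Big|\sum_mw_m\Big|^2.
\]
Apply the arithmetic-geometric mean inequality to the last two terms, and let $\varepsilon\to0$ and $C\to C_*$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
We take $N=40$ in \eqref{eq:improved}. Let $w_m=u_m+iv_m$, where $w_{41-m}=\overline{w_m}$ and the first twenty entries are given below. The table also lists
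\[
h_m=\sum_{\substack{1\leq n\leq40\\ n\neq m}}\frac{u_n}{n-m},
\]
with an error of less than $0.01$.
\[
\begin{array}{r|rrr||r|rrr}
m&u_m&v_m&h_m&m&u_m&v_m&h_m\\ \hline
1&-71&8&18.46&11&63&75&227.16\\
2&-64&51&134.81&12&71&68&207.56\\
3&-46&73&206.17&13&78&61&185.44\\
4&-27&85&246.13&14&83&53&162.69\\
5&-10&91&267.11&15&88&46&139.71\\
6&6&93&275.87&16&92&38&115.42\\
7&20&92&275.90&17&95&30&90.88\\
8&33&90&269.47&18&98&21&65.10\\
9&44&86&258.32&19&99&13&38.92\\
10&54&81&244.18&20&100&4&13.15
\end{array}
\]
Since $v_{41-m}=-v_m$ and $h_{41-m}=-h_m$, we have
\[
\Big|\sum_{m\neq n}\frac{w_m\overline{w_n}}{m-n}\Big|=4\sum_{m=1}^{20}v_mh_m>1004400.
\]
Moreover
\[
\sum_{m=1}^{40}w_m=1612,\qquad\sum_{m=1}^{40}|w_m|^2=359230,\qquad\sum_{m=1}^{40}\frac{|w_m|^2}{m(41-m)}>1622.
\]
So the second term on the left of \eqref{eq:improved} exceeds $129800$, and
\[
C_*>\frac{1004400+129800}{359230}>3.157.\qedhere
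\]
\end{proof}

\begin{remark}
\label{rem:scales}
The proof of Proposition \ref{prop:improved} amounts to repeating one step many times. A block of $40$ equally spaced points is surrounded by many tiny copies of the configuration from the previous step. The resulting configurations have a great many widely separated scales. This may be why the experiments in \cite{Ro}, with $N$ of moderate size, pointed to a smaller constant.
\end{remark}

\begin{remark}
\label{rem:sharp}
Let $C_{\mathrm{bl}}$ be the least constant which can replace $C_*$ in \eqref{eq:improved} for all $N$ and $w$. We have proved that
\[
3.157<C_{\mathrm{bl}}\leq C_*<3.178.
\]
We conjecture that $C_*=C_{\mathrm{bl}}$, that is, that nested blocks of equally spaced points are extremal. Rough calculations suggest that $C_{\mathrm{bl}}$ is about $3.158$ and is attained for $N$ near $40$. We have not proved either statement. Further progress on the upper bound seems to require a function $\ell_n$ in \eqref{eq:q} which depends on the position of $\lambda_n$ within its block, and not only on $\delta_n$.
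\end{remark}

\end{document}
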